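\documentclass[twocolumn,aps,prl]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title{Exact in-trap Majorana quasiparticles from a pulsed potential step\\ in one-dimensional optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A potential barrier inside a topological superfluid chain binds two nearly degenerate Majorana quasiparticles. For the spin-orbit coupled lattice gas we bound their splitting for an arbitrary barrier profile, and prove that it vanishes only at isolated barrier heights. We then show that a periodically pulsed potential step removes the splitting without fine tuning. Above an explicit frequency the step decouples the two halves of the chain exactly. In an infinite chain it binds Majorana modes at quasienergies exactly $0$ and $\pi/T$, with no insulating region between them. These modes survive finite pulse duration, weak disorder, and local quadratic perturbations of any strength that respect the period $T$. For short periods they can be created from the ground state in real time, with an error that decreases as the inverse square of the preparation time. All results are analytical.
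\end{abstract}

\maketitle

\paragraph*{Introduction.}
--- Optical lattices allow the potential felt by ultracold atoms to be shaped both in space and in time~\cite{bloch,eckardt}. This makes them a natural setting for manipulating Majorana bound states (MBS), which appear at the ends of a one-dimensional superfluid with spin-orbit (SO) coupling and a Zeeman field~\cite{kitaev,lutchyn,jiang}. A qubit requires four MBS, so one needs a way to produce a second pair inside the chain~\cite{alicea}.

Ptok, Cichy and Doma\'nski~\cite{ptok} proposed to do this with a Gaussian barrier (see also Ref.~\cite{maska}). From instantaneous numerical spectra they concluded that the new pair appears above a certain height and is insensitive to the width. The two states can, however, tunnel through the barrier. The resulting level has been studied for impurities and square potentials, where it can cross zero at isolated points~\cite{sau,woods}, and tunnelling of MBS through smooth barriers has been estimated semiclassically~\cite{vuik}. Recent profile-independent criteria concern the modes at the ends of the wire~\cite{qiao}. A $\pi$ junction does bind two exact zero modes, but a local perturbation that breaks chiral symmetry splits them~\cite{pijunction}.

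Periodic driving offers further options. It can suppress tunnelling~\cite{grossmann}, and the current through some driven contacts was found numerically to stop above a critical frequency~\cite{gamayun}. Closest to the present work are the protocols of Martin, Agarwal and co-workers~\cite{martin,min}. They flip the signs of existing MBS periodically, which reduces the hybridization strongly but leaves a remainder. It is also known that driven chains support MBS at quasienergy $\pi/T$~\cite{jiang}, and that $0$ and $\pi$ modes can share a location without mixing~\cite{kitagawa,bauer}. We build on both ideas and show that a spin-independent potential alone can create an in-trap pair with no residual splitting.

\paragraph*{Setup.}
--- As in Refs.~\cite{jiang,ptok}, fermions on a lattice acquire on-site pairing from a molecular Bose-Einstein condensate (BEC). We divide the sites into $L=\{j\le0\}$ and $R=\{j\ge1\}$. In place of a barrier we apply the step
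\begin{equation}
\Lambda_j(s)=\begin{cases}0,& j\in L,\\ \dot\theta(s),& j\in R,\end{cases}
\qquad \theta(s+T)=\theta(s)+\pi ,
\label{step}
\end{equation}
where $s$ is time, $\theta(0)=0$ and $\hbar=1$. A short pulse of area $\pi$ reverses the sign of each fermion operator in $R$. A pair acquires the phase $2\pi$, so the only term of the Hamiltonian that notices the pulse is the bond joining $L$ to $R$.

We establish four results:
{\it (i)} a barrier, static or driven, gives exact MBS only by fine tuning;
{\it (ii)} the step (\ref{step}) cuts the chain exactly at finite frequency;
{\it (iii)} it binds an exact and stable pair of MBS;
{\it (iv)} this pair can be created from the ground state.
The main result is {\it (iii)}. Each is stated precisely below, in italics, and followed by its proof.

\paragraph*{Microscopic model.}
--- With $c_j=(c_{j\uparrow},c_{j\downarrow})^{\sf T}$ and $J=t+i\lambda\sigma_y$, the Hamiltonian of Ref.~\cite{ptok} is
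\begin{align}
\mathcal H={}&\sum_j\big(-c_j^\dagger Jc_{j+1}+\Delta c_{j\downarrow}c_{j\uparrow}+{\rm H.c.}\big)\nonumber\\
&+\sum_j c_j^\dagger(\Lambda_j-\mu-h\sigma_z)c_j .
\end{align}
The hopping $t$, SO coupling $\lambda$, pairing $\Delta$ and Zeeman field $h$ are positive. The chain is infinite unless a box of $N$ sites is specified. We work in the topological phase,
\begin{equation}
(2t+\mu)^2+\Delta^2<h^2<(2t-\mu)^2+\Delta^2 .
\label{topo}
\end{equation}

In terms of the sum and difference of the particle and hole amplitudes, the Bogoliubov--de Gennes (BdG) matrix is off-diagonal~\cite{tewari}:
\begin{gather}
\HH_\Lambda=\begin{pmatrix}0&A_\Lambda^{\sf T}\\ A_\Lambda&0\end{pmatrix},\\
(A_\Lambda\psi)_j=-J\psi_{j+1}-J^{\sf T}\psi_{j-1}+M_j\psi_j .
\label{rec}
\end{gather}
The matrix $J$ is a real rotation multiplied by $r=\sqrt{t^2+\lambda^2}$. The real matrix $M_j=\Lambda_j-\mu-h\sigma_z+i\Delta\sigma_y$ has singular values $|b_j\pm h|$, where $b_j=\sqrt{(\Lambda_j-\mu)^2+\Delta^2}$.

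For $\Lambda=0$ we write $\HH$ and $A$. The bulk energies obey
\begin{equation}
E^2=\xi^2+a^2+h^2+\Delta^2\pm2\sqrt{\xi^2(a^2+h^2)+h^2\Delta^2},
\label{disp}
\end{equation}
with $\xi=-2t\cos k-\mu$ and $a=2\lambda\sin k$. The smallest and largest values of $|E|$ are denoted by $E_g$ and $E_m$.

Particle-hole conjugation $\mathcal C$ is antiunitary, squares to one, and commutes with the BdG propagator $U$ over one period. The spaces $\ker(U\mp1)$ therefore have $\mathcal C$-invariant bases. Each basis vector defines a Majorana operator that returns to $\pm$ itself after one period. These are the $0$ and $\pi$ modes.

\paragraph*{Methodological details.}
--- We use three tools.

{\it Zero-energy solutions.} For $\Lambda=0$, the ansatz $\psi_j=z^jv$ turns Eq.~(\ref{rec}) into $A(z)=\xi-h\sigma_z+id\sigma_y$, where
\begin{equation}
\xi=-t(z+z^{-1})-\mu,\qquad d=\Delta-\lambda(z-z^{-1}).
\end{equation}
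Let $D=\det A(z)=\xi^2+d^2-h^2$. On the circle $z=e^{ik}$ we have ${\rm Im}\,D=-4\lambda\Delta\sin k$, and Eq.~(\ref{topo}) gives $D(1)<0<D(-1)$. Thus $E_g>0$ and $D$ has winding number $+1$. The quartic $z^2D$ has three roots inside the circle and one simple root outside. Since $D\to+\infty$ for large real $z$, the outer root is real, $z_0>1$. Let $v$ be the real unit null vector of $A(z_0)$.

Among the four free solutions of $A\psi=0$, three decay to the right, and only $z_0^jv$ decays to the left. The reflection $j\to1-j$, combined with $\sigma_z$, exchanges $A$ and $A^{\sf T}$. Hence $\phi_j=z_0^{-j}\sigma_zv$ solves $A^{\sf T}\phi=0$. For a free solution $\psi$ the Wronskian
\begin{equation}
w[\psi]=\phi_j^{\sf T}J\psi_{j+1}-\phi_{j+1}^{\sf T}J^{\sf T}\psi_j
\label{wr}
\end{equation}
does not depend on $j$. It is a nonzero linear functional that vanishes on the three decaying solutions. So $\psi$ decays to the right if and only if $w[\psi]=0$.

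Let $\chi_{L,R}$ project onto the two halves and put $P=\chi_L-\chi_R$. Subscripts $L,R$ on an operator denote its diagonal blocks. If an invertible operator commutes with $P$ up to a compact operator, these blocks are Fredholm. Their index is unchanged by compact perturbations and by continuous deformations through Fredholm operators. Now $\ker A_L=0$, because $z_0^jv$ does not vanish at $j=1$. For $A_R$, the conditions $\psi_0=0$ and $w[\psi]=0$ leave one solution. Reflection gives the kernels of the transposes:
\begin{equation}
\begin{split}
\dim\ker A_L=\dim\ker A_R^{\sf T}&=0,\\
\dim\ker A_R=\dim\ker A_L^{\sf T}&=1.
\end{split}
\label{half}
\end{equation}

{\it Motion of the spectrum.} Let $Y$ be generated by $\HH(s)$ during $0\le s\le T$, and set
\begin{equation}
\eta=\int_0^T\|\HH(s)\|\,ds .
\end{equation}
For any unitary $V$, the spectrum of $VY$ lies within an angle $\eta$ of that of $V$. Indeed, a perturbation of norm $\delta$ moves the spectrum of a unitary by at most $\delta$, and we may apply this to arbitrarily short time slices. Modulo compact operators, the same argument applies to the essential spectrum. In that case compact terms in $\HH(s)$ do not count.

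{\it Locality.} Let $\HH(s)$ couple at most nearest neighbours, and let $q_j$ be real with $|q_{j+1}-q_j|\le\nu$. Then $\|e^q\HH(s)e^{-q}-\HH(s)\|\le2(e^\nu-1)\|\HH(s)\|$. The Dyson series gives an estimate of Combes--Thomas type~\cite{combes},
\begin{equation}
\|e^qYe^{-q}-Y\|\le\delta_\nu\equiv\exp[2\eta(e^\nu-1)]-1,
\label{loc}
\end{equation}
and likewise for $Y^\dagger$. Unbounded weights are understood as limits of truncated ones.

\paragraph*{Limits of a potential barrier.}
--- {\it Let $\Lambda_j\to0$ as $|j|\to\infty$, and let $\varepsilon$ be the distance from zero to the spectrum of $\HH_\Lambda$.}

{\it (a) If $b_j-h=2r\cosh\kappa_j$ with $\kappa_j\ge0$ on an interval $I$, then}
\begin{equation}
\varepsilon\le r\exp\Big(-\sum_{j\in I}\kappa_j\Big).
\label{upper}
\end{equation}

{\it (b) A barrier on the sites $1,\dots,\ell$ binds at most one pair of exact zero modes. If it binds one, some perturbation of small norm $x$ on two adjacent sites produces the splitting}
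\begin{equation}
\varepsilon\ge\frac{c_0\,x}{\ell}\exp\Big(-\sum_{j=1}^{\ell}\bar\kappa_j\Big).
\label{lower}
\end{equation}
{\it Here $b_j+h=2r\sinh\bar\kappa_j$, and $c_0>0$ depends only on the bulk parameters.}

{\it (c) For a fixed shape, exact zero modes occur only at isolated heights. The same holds for the $0$ and $\pi$ modes of a periodically driven barrier with $\int_0^T|\Lambda_j|ds\to0$, provided the quasienergy in question lies in a bulk gap.}

To prove (a), shift the labels so that $I=\{1,\dots,n\}$. By Eq.~(\ref{half}) and compactness of $\Lambda$, the block $(A_\Lambda)_R$ has index one, so it has a null vector $\psi$. Extend $\psi$ by zero and put $p_j=|\psi_j|$. Then $p_0=0$ and $\|A_\Lambda\psi\|=rp_1$. On $I$, Eq.~(\ref{rec}) implies $p_{j+1}\ge2p_j\cosh\kappa_j-p_{j-1}$, and by induction the right side is at least $p_j$. The identity
\begin{multline}
(2p\cosh\kappa-p')^2-p^2-e^{2\kappa}(p^2-p'^2)\\
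=(1+e^{2\kappa})(p'-e^{-\kappa}p)^2
\end{multline}
then gives $p_{j+1}^2-p_j^2\ge e^{2\kappa_j}(p_j^2-p_{j-1}^2)$. Hence $\|\psi\|\ge p_{n+1}\ge p_1e^{\sum\kappa_j}$, which proves Eq.~(\ref{upper}).

For (b), a null vector of $A_\Lambda$ is a multiple of $z_0^jv$ on the left of the barrier, and this determines it everywhere. Since $A_\Lambda$ has index zero, there is at most one pair. Let $\psi$ and $\psi'$ be unit null vectors of $A_\Lambda$ and $A_\Lambda^{\sf T}$, and write $\vec\psi_j=(\psi_j,\psi_{j+1})$. The weight of the free tails is bounded by a constant times $|\vec\psi_0|^2+|\vec\psi_\ell|^2$. Therefore $\max_{0\le j\le\ell}|\vec\psi_j|^2\ge2c_0/\ell$, and likewise for $\psi'$.

The transfer matrix across site $j$ and its inverse have norm at most $e^{\bar\kappa_j}$. At the site $0\le j\le\ell$ where $|\vec\psi'_j|$ is largest, we thus have $|\vec\psi'_j||\vec\psi_j|\ge(2c_0/\ell)e^{-\sum\bar\kappa}$. Add to $A_\Lambda$ a term of norm $x$ proportional to $\vec\psi'_j\vec\psi_j^{\,\sf T}$. Degenerate perturbation theory gives $\varepsilon=x|\vec\psi'_j||\vec\psi_j|+O(x^2)$, and Eq.~(\ref{lower}) follows.

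For (c), multiply the barrier by $x$. The change in the BdG matrix, or in the propagator, is compact and entire in $x$. The analytic Fredholm theorem~\cite{reed} states that if $K(x)$ is entire and compact, and $1+K(x)$ is invertible at one point, then it is invertible outside a discrete set. The bulk gap provides invertibility at $x=0$.

There is consequently no threshold height above which the pair becomes exact. The onset reported in Ref.~\cite{ptok} is a crossover. For a high barrier both $\kappa_j$ and $\bar\kappa_j$ approach $\ln(\Lambda_j/r)$, so Eqs.~(\ref{upper}) and (\ref{lower}) have the same leading exponent. It is linear in the width and only logarithmic in the height. The step (\ref{step}) escapes statement (c) because it extends to the end of the chain.

\paragraph*{Exact cutting of the chain.}
--- {\it Add the step (\ref{step}), with any pulse shape, to any $T$-periodic nearest-neighbour BdG matrix $\HH(s)$ on a finite or infinite chain. This matrix may contain a trap, disorder and pulse errors. If $\eta<\pi/2$, there is a Bogoliubov transformation $Q$ such that}
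\begin{gather}
Q^\dagger UQ=e^{-iT\HH^{\rm eff}_L}\oplus\big(-e^{-iT\HH^{\rm eff}_R}\big),
\label{cut}\\
\big\|e^{\nu|j-1/2|}(Q-1)\big\|\le3/\cos\eta ,
\label{cutloc}
\end{gather}
{\it where $\nu>0$ is fixed by $\delta_\nu=\frac12\cos\eta$.}

We remove the step by the rotation $\mathcal R(s)=e^{-i\theta(s)\chi_R\tau_z}$, where $\tau_z=\pm1$ for particles and holes. Since $\mathcal R(T)=P$, we obtain $U=PY$, with $Y$ generated by $\mathcal R^\dagger\HH(s)\mathcal R$. Put $c=\cos\eta$ and $X=\Real U$, where $\Real$ denotes the Hermitian part. The spectrum of $Y$ lies within an angle $\eta$ of $1$, so
\begin{equation}
\{P,X\}=\Real Y+P(\Real Y)P\ge2c .
\label{anti}
\end{equation}
It follows that $\|X\Psi\|\ge c\|\Psi\|$ for every $\Psi$. We may therefore define
\begin{equation}
Z={\rm sgn}\,X=\frac1\pi\int_{-\infty}^{\infty}G_y\,dy,\qquad G_y=(X+iy)^{-1},
\end{equation}
with symmetric limits. This involution commutes with $U$ and $\mathcal C$.

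By Eq.~(\ref{anti}), $2\Real(PG_y)=G_y^\dagger\{P,X\}G_y\ge2c/(1+y^2)$. Integration gives $\Real(ZP)\ge c$. The unitary $ZP$ thus has a principal square root $Q$, the direct rotation of Ref.~\cite{davis}, and $Q$ commutes with $\mathcal C$. From $PQP=Q^\dagger$ we get $QPQ^\dagger=Z$, so $Q^\dagger UQ$ commutes with $P$. Moreover, $PQ^\dagger UQ$ has Hermitian part $Q^\dagger|X|Q\ge c$. Its principal logarithm defines the BdG matrices in Eq.~(\ref{cut}).

To prove Eq.~(\ref{cutloc}), split $X=X_d+X_o$ into its block-diagonal and off-diagonal parts. Equation (\ref{anti}) says that $PX_d\ge c$. Hence ${\rm sgn}\,X_d=P$ and
\begin{equation}
Z-P=-\frac1\pi\int_{-\infty}^{\infty} G_yX_o(X_d+iy)^{-1}dy .
\end{equation}
Take $q_j=\nu|j-\frac12|$. Equation (\ref{loc}) with the weights $q\chi_L$ and $q\chi_R$ gives $\|e^qX_o\|\le3/2$. With the weight $q$ it gives $\|e^qG_ye^{-q}\|\le2(c^2+y^2)^{-1/2}$. The last factor of the integrand has norm at most $(c^2+y^2)^{-1/2}$. Therefore $\|e^q(Z-P)\|\le3/c$. Finally, $Q-1=(Z-P)P(Q+1)^{-1}$ and $\|(Q+1)^{-1}\|\le1$, which completes the proof.

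The fermion parity of each half, dressed only near the step, is thus exactly conserved at any $N$. The argument also covers the driven contact $\propto\sin\omega s$ of Ref.~\cite{gamayun}. In the units used there, the single-particle Hamiltonian has norm at most one, and the propagator is $(PY)^2$ with $T=\pi/\omega$. For $\omega>2$ the operator $Z$ is conserved and $Z-P$ has bounded trace norm, so the transferred charge stays bounded. This proves the vanishing of the mean current above the critical frequency found there.

\paragraph*{Majorana states at the step.}
--- {\it Assume Eq.~(\ref{topo}) and $(E_m+E_g)T\le\pi$.}

{\it (a) For instantaneous pulses, the numbers of $0$ modes and of $\pi$ modes are both odd. Each equals one if}
\begin{equation}
z_0>\frac{1+f}{2\sqrt f},\qquad f=\frac{\tan(E_mT/2)}{E_mT/2}.
\label{one}
\end{equation}

{\it (b) Allow any pulse shape, and add $T$-periodic nearest-neighbour BdG terms $\delta\HH_1+\delta\HH_2$. The first acts on finitely many sites and has arbitrary strength. The second may extend over the whole chain. Both numbers remain odd if}
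\begin{equation}
\frac1T\int_0^T\big(\|\delta\HH_2(s)\|+2\Delta|\sin\theta(s)|\big)ds<E_g .
\label{stab}
\end{equation}

{\it (c) These modes are exponentially localized. In a box of $N$ sites centred on the step, there are quasienergies exponentially close, in $N$, to $0$ and to $\pi/T$.}

For instantaneous pulses $U=Pe^{-i\HH T}$. We use the tangent substitution known from the kicked rotor~\cite{fishman}. With $\KK=\tan(\HH T/2)$ one has $e^{-i\HH T}=(1+i\KK)^{-1}(1-i\KK)$. The equation $U\Psi=\pm\Psi$ becomes $(1\mp P)\Psi=i\KK(1\pm P)\Psi$, that is,
\begin{equation}
\begin{aligned}
0\text{ modes:}&\quad \KK_L\Psi_L=0,\quad \Psi_R=i\chi_R\KK\Psi_L,\\
\pi\text{ modes:}&\quad \KK_R\Psi_R=0,\quad \Psi_L=i\chi_L\KK\Psi_R .
\end{aligned}
\label{modes}
\end{equation}
The step therefore acts on $\KK$ as an infinitely high wall of zero width.

The matrix $2\KK/T$ has off-diagonal blocks $B=AF$ and $B^{\sf T}$. Here $F$ is a continuous function of $A^{\sf T}A$, and $1\le F\le f$. For $0\le x\le1$ the operators $A(1-x+xF)$ are invertible. They commute with $P$ up to compact operators, since they are norm limits of polynomials in $A$ and $A^{\sf T}$. Thus $B_L$ has the same index as $A_L$, and Eq.~(\ref{half}) gives
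\begin{equation}
\dim\ker\KK_L=1+2\dim\ker B_L .
\end{equation}
By reflection, $\ker\KK_R$ has the same dimension. Both are odd.

Suppose now that $B_L\psi=0$ for a unit vector $\psi$ supported in $L$, and put $y=F\psi$. Then $Ay$ vanishes on $L$, so $y_j\propto z_0^jv$ for all $j\le1$. This implies $\langle\psi,y\rangle\le\|\chi_Ly\|\le\|y\|/z_0$. On the other hand, $(F-1)(f-F)\ge0$ gives
\begin{equation}
(1+f)\langle\psi,y\rangle\ge\|y\|^2+f\ge2\sqrt f\,\|y\| .
\end{equation}
Under Eq.~(\ref{one}) these inequalities are incompatible. Hence $\ker B_L=0$, which proves (a).

For (b) we use a parity argument familiar from quantum walks~\cite{cedzich}. In the rotating frame the generator is $\HH+\mathbb V(s)$. The rotation changes only the central bond and the pairing in $R$, which acquires the factor $e^{2i\theta}$. Up to a finite-rank term, $\|\mathbb V(s)\|$ is therefore bounded by the integrand in Eq.~(\ref{stab}). Let $U_x$ be the propagator with $\mathbb V$ replaced by $x\mathbb V$, so that $U_0=Pe^{-i\HH T}$.

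Modulo compact operators, $U_0^2=e^{-2i\HH T}$. The essential spectrum of $U_0$ thus consists of points $\pm e^{-iET}$ with $E_g\le|E|\le E_m$. These lie at an angle of at least $E_gT$ from $\pm1$. By Eq.~(\ref{stab}), the essential spectrum moves by less than this angle as $x$ goes from $0$ to $1$. Near $\pm1$ there are then only finitely many eigenvalues, and they depend continuously on $x$. Because of $\mathcal C$, the nonreal ones occur in conjugate pairs. The multiplicities of $+1$ and of $-1$ can change only by even numbers, which proves (b).

For (c), note that $\pm1$ lie outside the essential spectrum. Hence there are $j_0$ and $c'>0$ such that $\|(U\mp1)\Phi\|\ge c'\|\Phi\|$ whenever $\Phi$ vanishes for $|j|\le j_0$. Let $U\Psi=\pm\Psi$, and take $\Phi=e^q\Psi$ with $q_j=\nu\min(|j|,n)$. Equation (\ref{loc}) gives $\|(U\mp1)\Phi\|\le\delta_\nu\|\Phi\|$. Splitting $\Phi$ at $|j|=j_0$, we find
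\begin{equation}
c'\|\Phi_{\rm out}\|\le\delta_\nu\|\Phi\|+2\|\Phi_{\rm in}\| .
\end{equation}
Choose $\nu$ with $\delta_\nu<c'$. Then $\|\Phi\|$ is bounded uniformly in $n$, so $\Psi_j=O(e^{-\nu|j|})$. By Eq.~(\ref{loc}) this decay persists throughout the period. Duhamel's formula shows that the truncated mode is an eigenvector of the box propagator up to an error $O(e^{-\nu N/2})$. That propagator is unitary, so it has an eigenvalue equally close to $\pm1$.

Statement (b) assumes no chiral symmetry. It covers magnetic impurities at the step, and an edge blurred over any finite number of sites by the optical resolution. A local perturbation of the kind that gives Eq.~(\ref{lower}) for a barrier produces no splitting here.

\paragraph*{Choice of parameters.}
--- We take $h=0.3t$, $\lambda=0.15t$ and $\Delta=0.2t$ from Ref.~\cite{ptok}, with $\mu=-2t$ at the centre of the topological window. Equation (\ref{disp}) gives $E_g\simeq0.09t$ and $E_m<4.34t$. The sign change of $D$ places $z_0$ between $1.70$ and $1.72$.

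For $T\le2/(3t)$ we have $(E_m+E_g)T<\pi$ and $f<5.6$. The right side of the inequality (\ref{one}) is then below $1.4$, so instantaneous pulses bind exactly one pair. For $T\le1/(3t)$ the exact cut (\ref{cut}) holds as well.

The pulses need not be very short. Square pulses of duration $T/4$ contribute $\Delta/\pi\simeq0.064t$ to Eq.~(\ref{stab}), which is within the tolerance. At $T=2/(3t)$ their height is $6\pi t\simeq19t$. A uniform error $\delta\theta$ in the pulse area contributes a further $|\delta\theta|/T$, so the guarantee requires control of the area at roughly the percent level or better.

A wide barrier can of course make the splitting very small. For the Gaussian of height $3t$ and width $\sigma=5$, where Ref.~\cite{ptok} places the onset, Eq.~(\ref{upper}) gives $\varepsilon<10^{-9}t$. That barrier empties more than twenty sites. The step empties none, and its modes are exact.

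\paragraph*{Creation of the pair in real time.}
--- To switch the cut on gradually, we vary the timing of the pulses. Consider a cycle of length $2T$, with instantaneous pulses at the times $(1+g)T$ and $2T$. Its propagator is
\begin{equation}
W_g=Pe^{-i\HH(1-g)T}Pe^{-i\HH(1+g)T}.
\end{equation}
At $g=1$ the pulses cancel, and at $g=0$ we have $W_0=U^2$. The derivative $\partial_gW_g$ contains the factor $P\HH P-\HH$ and has finite rank. The bulk gap is therefore the same for all $g$.

{\it Assume Eq.~(\ref{topo}) and $\mu\ge-t\sqrt{4+\Delta^2/\lambda^2}$. There is $T_0>0$ such that the following holds for $T<T_0$. Start in the ground state of $\HH$ and apply $m$ cycles with $g_n=1-n/m$, $n=0,\dots,m-1$. Compare the result with the vacuum of $W_0$ in which the new pair has the appropriate definite parity. The mean number of excited quasiparticles in the whole chain obeys}
\begin{equation}
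n_{\rm ex}\le C/m^2,
\label{adiab}
\end{equation}
{\it where $C$ depends only on $T$ and the bulk parameters.}

For the couplings chosen above, the condition on $\mu$ holds throughout the window (\ref{topo}).

Uniformly in $g$, we have $(i/2T)\ln W_g=\HH^{(g)}+O(T)$, where $\HH^{(g)}$ is $\HH$ with the central bond multiplied by $g$. We first show that $\HH^{(g)}$ is invertible for $0<g\le1$. Its block $A^{(g)}$ has index zero, so it suffices to exclude null vectors. Up to normalization, such a vector equals $z_0^jv$ on $L$. On $R$ it is the free solution with initial values $gv$ and $z_0v/g$ at $j=0,1$.

From $A(z_0)v=0$ we obtain $v^{\sf T}\sigma_zv=\xi/h$ and $v^{\sf T}\sigma_xv=d/h$, with $\xi$ and $d$ evaluated at $z_0=e^{\kappa}$. The Wronskian (\ref{wr}) is then given by
\begin{equation}
gh\,w=z_0(t\xi+\lambda d)-g^2z_0^{-1}(t\xi-\lambda d).
\label{wg}
\end{equation}
At $g=1$ the right side equals
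\begin{equation}
2(t\xi\sinh\kappa+\lambda d\cosh\kappa)=-\tfrac12\,\partial_\kappa D<0,
\label{neg}
\end{equation}
since $D$ increases through its simple root. At $g=0$ it has the sign of $t\xi+\lambda d$. If $d\ge0$, Eq.~(\ref{neg}) forces $\xi<0$ and $t\xi<t\xi\tanh\kappa<-\lambda d$. If $d<0$, then $2\cosh\kappa>\sqrt{4+\Delta^2/\lambda^2}$, and the condition on $\mu$ gives $\xi<0$. In both cases $t\xi+\lambda d<0$. The right side of Eq.~(\ref{wg}) is linear in $g^2$ and negative at both ends. It never vanishes, so there is no null vector.

By Eq.~(\ref{half}), $\HH^{(0)}$ has an isolated two-dimensional kernel. There is thus $g_*>0$ such that two central levels stay separated from the remaining spectrum for $g\le2g_*$. For $g\ge g_*$ there is a uniform gap at zero. Choose $T_0$ so that both properties hold for $(i/2T)\ln W_g$, and $2E_mT_0<\pi$. At $g=0$ the two central levels are then the $0$ and $\pi$ modes of Eq.~(\ref{modes}).

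For $g\ge g_*$, let $\Pi_g$ project onto the negative quasienergies. For $g\le2g_*$, choose a smooth $\mathcal C$-invariant orthonormal basis $e_1,e_2$ of the central levels. Let $\Pi_g$ project onto $e_1+ie_2$ and the spectrum below the central levels. Since $W_g$ acts as a rotation in the plane of $e_1,e_2$, it commutes with $\Pi_g$. For one orientation of the basis the two definitions agree on their overlap. The contour formula for spectral projectors shows that the derivatives of $\Pi_g$ are continuous in the Hilbert--Schmidt norm $\|\cdot\|_2$.

The derivative $\partial_g\Pi_g$ only connects parts of the spectrum that are separated by gaps. Its occupied-occupied and empty-empty blocks vanish because $\Pi_g$ is a projector. Its central block vanishes because a rotation of $e_1,e_2$ changes only the phase of $e_1+ie_2$.

For bounded operators $W_a,W_b$ with disjoint spectra, the map $S\mapsto W_aS-SW_b$ is inverted by a contour integral of their resolvents~\cite{rosenblum}. Applying this to each block, we obtain a smooth Hilbert--Schmidt solution of
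\begin{equation}
W_gS_gW_g^\dagger-S_g=\partial_g\Pi_g .
\label{syl}
\end{equation}
The equation is linear, so a partition of unity joins the solutions on the two ranges of $g$.

The last step is the usual discrete adiabatic argument~\cite{dranov}. The projector onto the occupied modes evolves as $\rho_{n+1}=W_{g_n}\rho_nW_{g_n}^\dagger$, with $\rho_0=\Pi_1$. By Eq.~(\ref{syl}), the sequence $\Pi_{g_n}-S_{g_n}/m$ obeys the same recursion up to an error $O(m^{-2})$ per cycle in $\|\cdot\|_2$. Summing the errors gives $\|\rho_m-\Pi_0\|_2=O(1/m)$. Since $n_{\rm ex}=\frac12\|\rho_m-\Pi_0\|_2^2$, Eq.~(\ref{adiab}) follows.

\paragraph*{Summary.}
--- We have shown that the in-trap pair induced by a barrier is exact only at isolated heights. Its protection is exponential in the barrier width, as quantified by Eqs.~(\ref{upper}) and (\ref{lower}). A pulsed step uses the same kind of control, a scalar potential, and removes this limitation. It decouples the chain exactly and binds a pair of MBS that no local quadratic perturbation of the same period can split. The pair can be prepared from the ground state without closing the bulk gap.

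The proofs apply to the single-band mean-field model, and the existence of the pair is shown for a flat trap. We have not computed the constants $T_0$ and $C$ of the preparation protocol. The two induced modes overlap and are distinguished by their quasienergy, so noise near the frequency $\pi/T$ can couple them. With interactions beyond mean field, we expect the exact decoupling to give way to a long prethermal lifetime~\cite{else}, but we have not proved this.

\end{document}
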